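\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[top=1.4in,bottom=1.4in,a4paper]{geometry}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Gur}{\mathbb{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cAge}[1]{\operatorname{Age}_{cl}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

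\begin{document}

\title[Classification of guarded Fra\"iss\'e Banach spaces]{The isomorphic classification of guarded Fra\"iss\'e Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B04, 46B03, 46B07, 03E15, 54E52}
\keywords{Banach spaces, descriptive set theory, Fra\"iss\'e limit, cotype, renorming}

\begin{abstract}
We prove that a separable Banach space is isomorphic to a guarded Fra\"iss\'e space, that is, to a space with a $G_\delta$ isometry class, if and only if it has finite cotype or is isomorphic to the Gurari\u{\i} space. On a space of finite cotype, the generic equivalent norm is guarded Fra\"iss\'e. We also determine the $1$-complemented subspaces of guarded Fra\"iss\'e spaces up to isometry, and we show that $\ell_2$ is the only infinite-dimensional space with an $F_\sigma$ isometry class. Finally, answering two questions of C\'uth--de Rancourt--Doucha, we construct a space whose closed age fails the guarded amalgamation property and a guarded Fra\"iss\'e space that is not cofinally Fra\"iss\'e.
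\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

How homogeneous can a separable Banach space be without being a Hilbert space? The oldest form of this question is Mazur's rotation problem. An approximate and multidimensional form led Ferenczi, Lopez-Abad, Mbombo and Todor\v{c}evi\'c \cite{FLMT} to the notion of a Fra\"iss\'e Banach space. The known infinite-dimensional separable examples are the Gurari\u{\i} space $\Gur$ and the spaces $L_p$ with $p\neq 4,6,8,\ldots$, and it is conjectured that there are no others.

Descriptive set theory offers another way of singling out canonical spaces. C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK1,CDDK2} organized the separable Banach spaces into a Polish space and studied the complexity of isometry classes. Only $\ell_2$ has a closed class. At the next level, they showed that $\Gur$ and all the spaces $L_p$ have $G_\delta$ classes, while no non-Hilbert space with an $F_\sigma$ class was found.

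The two subjects were connected by C\'uth, de Rancourt and Doucha \cite{CRD}. They proved that a space has a $G_\delta$ isometry class exactly when it has a weak form of the Fra\"iss\'e property, and called such spaces \emph{guarded Fra\"iss\'e}. They added many of the spaces $L_p(L_q)$ to the list, and the first problem of their paper asks for more examples. De Rancourt and Fakhoury \cite{dRF} have since found some among Orlicz sequence spaces. Both families rest on isometric rigidity theorems specific to the spaces in question.

In this paper we determine how large the class really is. More precisely:
\begin{enumerate}
\item we show that, up to isomorphism, the guarded Fra\"iss\'e spaces are exactly $\Gur$ and the separable spaces of finite cotype, and that on the latter a generic norm is guarded Fra\"iss\'e (see Theorems~\ref{thm:main} and~\ref{thm:generic});
\item we describe their $1$-complemented subspaces up to isometry and show that their isometry groups can be prescribed to a large extent (see Theorems~\ref{thm:complemented} and~\ref{thm:groups});
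\item we settle the other half of the second Borel level, by proving that only $\ell_2$ has an $F_\sigma$ isometry class (see Theorem~\ref{thm:Fsigma});
\item we answer Questions 2 and 3 of \cite{CRD} by means of two renormings of $\ell_2$ (see Theorem~\ref{thm:examples}).
\end{enumerate}

The paper has two parts. The first contains the general results, and opens with a section in which they are stated and compared with earlier work. The second contains the two examples and uses nothing from the first. Our results do not settle Mazur's problem or the conjecture from \cite{FLMT}. They do show that no short list of spaces, like the one conjectured there, can exist for the guarded notion.

\section{Notation and Preliminaries}

All Banach spaces are real and all isometries are linear. The group of surjective isometries of $X$, with the strong operator topology, is denoted by $\Iso(X)$. For $\delta\geq0$, we write $\Emb_\delta(E,X)$ for the set of operators $T\colon E\to X$ such that $e^{-\delta}\|x\|\leq\|Tx\|\leq e^\delta\|x\|$ for all $x\in E$. The set $\NN(X)$ of equivalent norms on $X$ is a complete metric space for
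\[
\rho(N,M):=\sup_{x\neq0}\big|\log N(x)-\log M(x)\big|.
\]

\subsection{Coding of separable Banach spaces}
As in \cite{CDDK1}, let $\PP$ be the space of seminorms on $c_{00}$ with the topology of pointwise convergence on rational vectors. Each $\mu\in\PP$ codes the completion $X_\mu$ of $c_{00}/\ker\mu$. The subspace $\PP_\infty$ consists of the codes of infinite-dimensional spaces, and $\BB\subseteq\PP_\infty$ consists of the norms. The \emph{isometry class} of $X$ in one of these spaces is the set of those $\mu$ for which $X_\mu$ is isometric to $X$.

\subsection{Ages and Fra\"iss\'e properties}
Let $\BM_n$ be the $n$-dimensional Banach--Mazur compactum, with the logarithmic distance $d_{\BM}$, and let $\BM$ be the disjoint union of these connected spaces. The \emph{closed age} $\cAge{X}$ is the closed subset of $\BM$ formed by the spaces finitely representable in $X$. By the Maurey--Pisier theorem \cite{MP},
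\begin{equation}\label{eq:MP}
X\text{ has finite cotype}\iff\cAge{X}\neq\BM.
\end{equation}

We say that $\Iso(X)$ acts \emph{$\varepsilon$-transitively} on a set of operators $E\to X$ if any two of them, $S$ and $T$, satisfy $\|S-gT\|<\varepsilon$ for some $g\in\Iso(X)$. A family of finite-dimensional subspaces of $X$ is \emph{cofinal} if, for each finite-dimensional $E\subseteq X$ and $\eta>0$, it has a member $F$ with $\dist(x,S_F)\leq\eta$ for all $x\in S_E$.

\begin{definition}[C\'uth--de Rancourt--Doucha, \cite{CRD}]
Let $X$ be separable and let $\KK\subseteq\BM$.
\begin{itemize}
\item $X$ is \emph{guarded Fra\"iss\'e} if, for each finite-dimensional $E\subseteq X$ and $\varepsilon>0$, there are $\delta>0$ and a finite-dimensional $F$ with $E\subseteq F\subseteq X$ such that $\Iso(X)$ acts $\varepsilon$-transitively on $\{T|_E: T\in\Emb_\delta(F,X)\}$.
\item $X$ is \emph{cofinally Fra\"iss\'e} if, for each $\varepsilon>0$, the subspaces $F$ such that $\Iso(X)$ acts $\varepsilon$-transitively on $\Emb_\delta(F,X)$ for some $\delta>0$ form a cofinal family.
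\item $\KK$ has the \emph{guarded amalgamation property} (GAP) if, for each $E\in\KK$ and $\varepsilon>0$, there are $F\in\KK$, $\phi\in\Emb_\varepsilon(E,F)$ and $\delta>0$ with the following property. Whenever $G_i\in\KK$ and $\psi_i\in\Emb_\delta(F,G_i)$ for $i=1,2$, there are $K\in\KK$ and isometric embeddings $\iota_i\colon G_i\to K$ with $\|\iota_1\psi_1\phi-\iota_2\psi_2\phi\|<\varepsilon$.
\end{itemize}
\end{definition}

We shall use the following results from \cite[Theorems 3.4 and 3.9, and Section 8]{CRD}.

\begin{theorem}[C\'uth--de Rancourt--Doucha]\label{thm:CRD}
A separable infinite-dimensional space is guarded Fra\"iss\'e if and only if its isometry class is $G_\delta$ (in any of $\PP$, $\PP_\infty$, $\BB$). Cofinally Fra\"iss\'e spaces are guarded Fra\"iss\'e. Two guarded Fra\"iss\'e spaces with the same closed age are isometric.
\end{theorem}

The space $\Gur$ is Fra\"iss\'e \cite{FLMT}, hence cofinally Fra\"iss\'e, and its closed age is $\BM$. So by \eqref{eq:MP}, \emph{every guarded Fra\"iss\'e space other than $\Gur$ has finite cotype}.

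\subsection{Ultrapowers}
We fix a free ultrafilter $\UU$ on $\Nat$ and regard $X$ as a subspace of its ultrapower $X_\UU$ (see \cite{Hei}). If $F$ is finite-dimensional, each operator $T\colon F\to X_\UU$ is induced by a bounded sequence of operators $T_j\colon F\to X$, and $\|T\|=\lim_\UU\|T_j\|$. The operator $T$ is isometric if and only if, for every $\delta>0$, we have $T_j\in\Emb_\delta(F,X)$ for $\UU$-most $j$. Thus $\cAge{X}$ consists of the finite-dimensional subspaces of $X_\UU$. A continuous seminorm on $X$ extends to $X_\UU$ by taking limits, and we keep the same name for the extension. An isometry of $X_\UU$ is \emph{internal} if it is induced by a sequence in $\Iso(X)$.

\begin{lemma}\label{lem:criterion}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite-dimensional subspaces with dense union in $X$. Suppose that for every $m$ there is $m'\geq m$ such that each isometric embedding $F_{m'}\to X_\UU$ agrees on $F_m$ with an internal isometry. Then $X$ is guarded Fra\"iss\'e. If one can take $m'=m$, then $X$ is cofinally Fra\"iss\'e.
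\end{lemma}

\begin{proof}
Given $m$ and $\varepsilon>0$, there is $\delta\in(0,1/2)$ such that each $T\in\Emb_\delta(F_{m'},X)$ satisfies $\|(T-g)|_{F_m}\|<\varepsilon$ for some $g\in\Iso(X)$. Otherwise, counterexamples $T_j\in\Emb_{1/j}(F_{m'},X)$ would induce an embedding violating the hypothesis. This proves the second assertion.

For the first, given $E$, choose $m$ such that each point of $S_E$ is within $\varepsilon$ of $S_{F_m}$. Each $T\in\Emb_\delta(E+F_{m'},X)$ then satisfies $\|(T-g)|_E\|<4\varepsilon$ for some $g\in\Iso(X)$. Hence the action on the restrictions to $E$ is $8\varepsilon$-transitive.
\end{proof}

\part{Banach spaces with simple isometry classes}

\section{Definitions and presentation of the results}

We have just seen that cotype is an obstruction to being guarded Fra\"iss\'e. Our main result says that there is no other isomorphic obstruction.

\begin{theorem}\label{thm:main}
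For a separable infinite-dimensional Banach space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to a space with a $G_\delta$ isometry class;
\item $X$ is isomorphic to a guarded Fra\"iss\'e space;
\item $X$ is isomorphic to a cofinally Fra\"iss\'e space;
\item $X$ has finite cotype or is isomorphic to $\Gur$.
\end{enumerate}
\end{theorem}

For instance, a guarded Fra\"iss\'e space can be hereditarily indecomposable (by \cite{Fer}), and it can fail the approximation property (by \cite{Sza}).

De Rancourt and Fakhoury \cite{dRF} obtained their examples by showing that certain Orlicz spaces admit few almost isometric embeddings. We use the extreme form of this phenomenon.

\begin{definition}
A finite-dimensional subspace $F\subseteq X$ is \emph{$\varepsilon$-rigid} if, for some $\delta>0$,
\[
\sup_{T\in\Emb_\delta(F,X)}\ \min_{\sigma=\pm1}\|T-\sigma\Id_F\|<\varepsilon.
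\]
The space $X$, or its norm, is \emph{locally rigid} if the $\varepsilon$-rigid subspaces form a cofinal family for every $\varepsilon>0$.
\end{definition}

A separable locally rigid space is clearly cofinally Fra\"iss\'e, and its only isometries are $\pm\Id$.

\begin{theorem}\label{thm:generic}
For a separable infinite-dimensional Banach space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ has finite cotype;
\item the locally rigid norms form a comeager subset of $\NN(X)$;
\item $X$ has an equivalent locally rigid norm.
\end{enumerate}
\end{theorem}

In particular, every such space is $(1+\varepsilon)$-isomorphic to a guarded Fra\"iss\'e space for every $\varepsilon>0$. Theorem~\ref{thm:generic} is a local version of the theorem of Bellenot \cite{Bel} and Jarosz \cite{Jar} that every Banach space can be renormed to have only trivial isometries. That theorem needs no hypothesis on the space. The local version does, because it also has to control copies of a subspace that escape to infinity.

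The classification has an isometric counterpart. Recall that $X$ is a \emph{Lindenstrauss space} if $X^*$ is isometric to an $L_1$-space.

\begin{theorem}\label{thm:complemented}
A separable infinite-dimensional Banach space $X$ is isometric to a $1$-complemented subspace of a guarded Fra\"iss\'e space $Z$ if and only if it has finite cotype or is a Lindenstrauss space. If $X$ has finite cotype, one can take $Z$ cofinally Fra\"iss\'e with $\dim Z/X<\infty$.
\end{theorem}

The new examples need not be rigid. The next result is in the spirit of the work of Ferenczi--Galego \cite{FG} and Ferenczi--Rosendal \cite{FR} on realizing groups by renormings.

\begin{theorem}\label{thm:groups}
Let $X\neq\{0\}$ be separable and uniformly convex, and let $G$ be a closed subgroup of $\Iso(X)$ containing $-\Id$. There is a cofinally Fra\"iss\'e space $Z$, isomorphic to $\ell_2(X)$, such that $\Iso(Z)$ is topologically isomorphic to $G\times\{\pm1\}$.
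\end{theorem}

For $F_\sigma$ classes the situation is the opposite one. The following theorem strengthens \cite[Theorem A(1)]{CDDK2}, where the class is assumed to be closed, and decides the case left open in the introduction of \cite{CRD}.

\begin{theorem}\label{thm:Fsigma}
The isometry class of a separable infinite-dimensional Banach space $X$ is $F_\sigma$ in $\BB$, or in $\PP_\infty$, if and only if $X$ is isometric to $\ell_2$.
\end{theorem}

Let us comment on the proofs. Those of the first four theorems share one idea. When a polyhedral space embeds isometrically into an $\ell_2$-sum, both coordinates of the embedding are multiples of isometries. So if the space is not finitely representable in one summand, all its copies lie in the other. Finite cotype supplies such polyhedral spaces, even arbitrarily close to subspaces of $X$ (Section~\ref{sec:poly}). In Section~\ref{sec:generic} we use them to fix one finite-dimensional subspace at a time. In Section~\ref{sec:coding} we fix a single one, and then use it to record countably many seminorms in the norm. The proof of Theorem~\ref{thm:Fsigma}, in Section~\ref{sec:Fsigma}, is independent of these arguments.

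\section{Preliminaries concerning polyhedral spaces}\label{sec:poly}

A finite-dimensional space is \emph{polyhedral} if its unit ball is a polytope. We start with a standard use of strict convexity.

\begin{lemma}\label{lem:split}
Let $(F,p)$ be polyhedral with $\dim F\geq2$. If $a$ and $b$ are seminorms on $F$ with $a^2+b^2=p^2$, then $a$ and $b$ are multiples of $p$.
\end{lemma}

\begin{proof}
Put $w(x):=(a(x),b(x))\in\ell_2^2$. If $x$ and $y$ lie in the same facet of the unit ball, then
\[
2=p(x+y)=\|w(x+y)\|_2\leq\|w(x)+w(y)\|_2.
\]
As $w(x)$ and $w(y)$ are unit vectors, they are equal. Thus the continuous map $w$ takes finitely many values on the connected set $S_F$, so it is constant there.
\end{proof}

\begin{lemma}\label{lem:asym}
If $2\leq n=\dim F<\infty$, the polyhedral norms whose only isometries are $\pm\Id$ are dense in $\NN(F)$.
\end{lemma}

\begin{proof}
Any norm can be approximated by a strictly convex one, and hence by one whose ball is a polytope with $2m$ vertices $\pm v_1,\ldots,\pm v_m$, where $m>n$. These points remain vertices after a small perturbation. Consider the $n$-dimensional subspace
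\[
L:=\{(f(v_1),\ldots,f(v_m)):f\in F^*\}\subseteq\Rea^m.
\]
An isometry $g\neq\pm\Id$ permutes the vertices, so it gives a non-scalar signed permutation matrix leaving $L$ invariant. Since $0<n<m$, the $n$-dimensional invariant subspaces of a non-scalar matrix form a proper algebraic subset of the Grassmannian, which is nowhere dense. There are finitely many signed permutation matrices, and every subspace near $L$ comes from a small perturbation of the $v_i$. So a suitable perturbation removes all isometries except $\pm\Id$.
\end{proof}

We shall extend norms in the usual way. If $G\subseteq X$ is finite-dimensional and $p\in\NN(G)$ satisfies $\rho(p,\|\cdot\|)\leq\eta$, then
\begin{equation}\label{eq:ext}
\widetilde p(x):=\inf_{y\in G}\big(p(y)+e^\eta\|x-y\|\big)
\end{equation}
is a norm on $X$ which extends $p$ and satisfies $\rho(\widetilde p,\|\cdot\|)\leq\eta$.

\begin{lemma}\label{lem:boundary}
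Let $X$ be infinite-dimensional with finite cotype, let $E\subseteq X$ be finite-dimensional, and let $\eta>0$. There are a finite-dimensional $F$ with $E\subseteq F\subseteq X$ and $p\in\NN(F)$ such that $\rho(p,\|\cdot\|)\leq\eta$ and $(F,p)\notin\cAge{X}$.
\end{lemma}

\begin{proof}
Suppose not. We show that $\cAge{X}$ is open in $\BM$. Let $G'$ be at distance less than $\eta$ from $\cAge{X}$. Then $G'$ is isometric to $(G,p)$ for some $G\subseteq X$ and some $p\in\NN(G)$ with $\rho(p,\|\cdot\|)\leq\eta$. By our assumption, $(E+G,\widetilde p)$ belongs to $\cAge{X}$, and hence so does its subspace $G'$.

Thus $\cAge{X}$ is clopen and meets each of the connected sets $\BM_n$. It is therefore equal to $\BM$, contradicting \eqref{eq:MP}.
\end{proof}

\section{Generic norms}\label{sec:generic}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:generic}. The main step is the following density statement.

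\begin{proposition}\label{prop:dense}
Let $X$ be infinite-dimensional with finite cotype, let $E\subseteq X$ be finite-dimensional, and let $\eta>0$. There are $M\in\NN(X)$ with $\rho(M,\|\cdot\|)\leq3\eta$ and a finite-dimensional $F\supseteq E$ which is $\varepsilon$-rigid in $(X,M)$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $\KK$ be the closed age of $X$ for its original norm. Its complement is open and contains no space of dimension less than $2$. By Lemmas~\ref{lem:boundary} and~\ref{lem:asym}, there are a finite-dimensional $F\supseteq E$ and a polyhedral norm $p$ on $F$ such that
\[
\rho(p,\|\cdot\|)\leq2\eta,\qquad (F,p)\notin\KK,\qquad \Iso(F,p)=\{\pm\Id\}.
\]
Extend $p$ to $\widetilde p$ by \eqref{eq:ext}, with $2\eta$ in place of $\eta$. Let $R$ be a bounded projection of $X$ onto $F$, and put $Q:=c(\Id-R)$, where $c>0$ is so small that $\|Q\|\leq\eta$. Define
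\[
M(x):=\big(\widetilde p(x)^2+\|Qx\|^2\big)^{1/2}.
\]
Then $\rho(M,\|\cdot\|)\leq3\eta$ and $M=p$ on $F$.

It suffices to show that any sequence $T_j\in\Emb_{1/j}((F,p),(X,M))$ has a subsequence converging to $\Id_F$ or $-\Id_F$. By the Arzel\`a--Ascoli theorem, we may assume that the limits
\[
a(x):=\lim_j\widetilde p(T_jx),\qquad b(x):=\lim_j\|QT_jx\|
\]
exist uniformly on the unit ball of $F$. They are seminorms with $a^2+b^2=p^2$. By Lemma~\ref{lem:split}, $b=\beta p$ for some $\beta\geq0$.

If $\beta>0$, the operators $\beta^{-1}QT_j$ embed $(F,p)$ into $(X,\|\cdot\|)$ with distortion tending to $1$. This is impossible since $(F,p)\notin\KK$. Hence $\beta=0$, which means that $\|T_j-RT_j\|\to0$. The operators $RT_j$ form a bounded sequence of operators on $F$, so a subsequence of $(T_j)$ converges to an operator $T\colon F\to F$. This operator is an isometry of $(F,p)$, and so $T=\pm\Id_F$.
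\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1)$\Rightarrow$(2). Let $(E_n)$ be an increasing sequence of finite-dimensional subspaces with dense union. Let $U_n$ be the set of those $N\in\NN(X)$ for which $(X,N)$ has a $1/n$-rigid subspace containing $E_n$. Proposition~\ref{prop:dense} applies to every equivalent norm, so $U_n$ is dense.

To see that $U_n$ is open, let $F$ and $\delta$ witness that $N\in U_n$, and let $\rho(M,N)\leq\gamma\leq\delta/4$. Each element of $\Emb_{\delta/2}((F,M),(X,M))$ belongs to $\Emb_\delta((F,N),(X,N))$, and operator norms computed for $M$ and for $N$ differ by a factor of at most $e^{2\gamma}$. So $F$ and $\delta/2$ witness that $M\in U_n$ if $\gamma$ is small enough. Finally, every norm in $\bigcap_nU_n$ is locally rigid.

(2)$\Rightarrow$(3) is the Baire category theorem.

(3)$\Rightarrow$(1). A separable locally rigid space is guarded Fra\"iss\'e. It is not isometric to $\Gur$, which has non-trivial isometries. Hence it has finite cotype.
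\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (3)$\Rightarrow$(2)$\Leftrightarrow$(1) and (2)$\Rightarrow$(4) are contained in Theorem~\ref{thm:CRD} and the remark following it. Since $\Gur$ is cofinally Fra\"iss\'e, (4)$\Rightarrow$(3) follows from Theorem~\ref{thm:generic}.
\end{proof}

We end this section by noting that a locally rigid space is the smallest space with its local structure.

\begin{proposition}
If $X$ is locally rigid and $Y$ is a separable space with $\cAge{Y}=\cAge{X}$, then $X$ embeds isometrically into $Y$.
\end{proposition}

\begin{proof}
We may assume that $Y\subseteq X_\UU$. Let $F\subseteq X$ be $\varepsilon$-rigid, as witnessed by $\delta$, and pick $T\in\Emb_{\delta/2}(F,Y)$. The operators inducing $T$ lie in $\Emb_\delta(F,X)$ for $\UU$-most indices, so $\|T-\sigma\Id_F\|\leq\varepsilon$ for some sign $\sigma$. Thus every point of $S_F$ is within $\varepsilon$ of $Y$. By cofinality, $X\subseteq Y$.
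\end{proof}

\section{Recording seminorms in a norm}\label{sec:coding}

Theorems~\ref{thm:complemented} and~\ref{thm:groups} are both consequences of the following construction.

\begin{proposition}\label{prop:coding}
Let $X$ have finite cotype, and let $(q_i)_{i\geq1}$ be seminorms on $X$ with $q_i\leq\|\cdot\|$. There are a finite-dimensional space $P\neq\{0\}$ and a complete norm on $Z=X\oplus P$ with the following properties.
\begin{enumerate}
\item The norm extends that of $X$, and the projection onto $X$ is contractive.
\item For every subspace $E\subseteq X$, the isometric embeddings of $E\oplus P$ into $Z_\UU=X_\UU\oplus P$ are exactly the maps $S\oplus(\pm\Id_P)$, where $S\colon E\to X_\UU$ is an isometric embedding preserving every $q_i$.
\end{enumerate}
In particular, $\Iso(Z)$ consists of the maps $S\oplus(\pm\Id_P)$ such that $S\in\Iso(X)$ preserves every $q_i$.
\end{proposition}

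\begin{proof}
By \eqref{eq:MP} and Lemma~\ref{lem:asym}, there is a polyhedral space $(P,|\cdot|)\notin\cAge{X}$ with $\dim P\geq2$ and $\Iso(P)=\{\pm\Id\}$. Put $p_i:=\|\cdot\|+q_i$. For $x\in X$, $t\geq0$ and $f\in P$, let
\[
m(x,t):=t+\sum_{i\geq1}3^{-i}\max\{t,p_i(x)\},\qquad
N(x,f)^2:=\frac{\|x\|^2+\max\{\|x\|,m(x,|f|)\}^2}{2}.
\]
Since $(x,f)\mapsto m(x,|f|)$ is a seminorm, $N$ is a norm, and it is equivalent to the product norm. We have $m(x,0)\leq\|x\|$, which gives (1). Note also that
\begin{equation}\label{eq:large}
2N(x,f)^2=\|x\|^2+\tfrac94|f|^2\qquad\text{whenever }|f|\geq2\|x\|.
\end{equation}
The series converges uniformly on bounded sets, so the same formulas give the norm of $Z_\UU$. In particular, the maps listed in (2) are isometric.

Conversely, let $T\colon E\oplus P\to Z_\UU$ be isometric, and write $T(0,f)=(Af,Bf)$. Then
\[
\|Af\|^2+\max\{\|Af\|,m(Af,|Bf|)\}^2=\tfrac94|f|^2.
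\]
By Lemma~\ref{lem:split}, $f\mapsto\|Af\|$ is a multiple of $|\cdot|$. As $P$ does not embed isometrically into $X_\UU$, we get $A=0$. Hence $B$ is an isometry of $P$, and after composing with $\Id\oplus(\pm\Id_P)$ we may assume that $B=\Id_P$.

Let $x\in E$ and write $T(x,0)=(x',f')$, so that $N(x,f)=N(x',f+f')$ for all $f\in P$. If $f'\neq0$, then \eqref{eq:large} with $f=tf'$ gives $\|x\|^2-\|x'\|^2=\frac94(2t+1)|f'|^2$ for all large $t$, which is absurd. So $f'=0$ and $\|x'\|=\|x\|$.

For $t\geq\|x\|$, both $m(x,t)$ and $m(x',t)$ are at least $\|x\|$, and therefore they are equal. Taking right derivatives in $t$, we obtain
\[
\sum_{i:\,p_i(x)\leq t}3^{-i}=\sum_{i:\,p_i(x')\leq t}3^{-i}\qquad(t\geq\|x\|).
\]
Different sets of indices give different sums. Since $p_i(x)$ and $p_i(x')$ are at least $\|x\|$, it follows that $p_i(x)=p_i(x')$, and so $q_i(x)=q_i(x')$, for every $i$.
\end{proof}

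\begin{proof}[Proof of Theorem~\ref{thm:complemented}]
Every separable Lindenstrauss space is isometric to a $1$-complemented subspace of $\Gur$ \cite{Woj,Lus}. Conversely, $\Gur$ is a Lindenstrauss space, and this property passes to $1$-complemented subspaces (see \cite{Lac}). All other guarded Fra\"iss\'e spaces have finite cotype, and so do their subspaces.

It remains to construct $Z$ when $X$ has finite cotype. Let $(x_k)$ be linearly independent with dense span, and put $E_m:=\Span\{x_1,\ldots,x_m\}$. Apply Proposition~\ref{prop:coding} to the seminorms $\dist(\cdot,L)$, where $L$ runs over the lines $\Rea x_k$ and $\Rea(x_1+x_k)$. On $X_\UU$, such a seminorm vanishes only on $L$. So an isometric embedding $S\colon E_m\to X_\UU$ preserving them has $x_k$ and $x_1+x_k$ as eigenvectors for all $k\leq m$, and therefore $S=\pm\Id$. Thus every isometric embedding $E_m\oplus P\to Z_\UU$ is the restriction of an isometry of $Z$, and Lemma~\ref{lem:criterion} applies.
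\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The space $Y:=\ell_2(X)$ is uniformly convex, so it has finite cotype. Let $G$ act on it diagonally. We write $xe_k$ for the vector whose only nonzero coordinate is $x$, in position $k$. Choose a unit vector $\xi=(x_k)\in Y$ whose coordinates have dense span in $X$, and $\xi^*\in S_{Y^*}$ with $\xi^*(\xi)=1$. Apply Proposition~\ref{prop:coding} to $Y$ and the $G$-invariant seminorms
\[
q(y):=\sup_{g\in G}\xi^*(g^{-1}y),\qquad \|y_k\|,\qquad \tfrac12\|y_1-y_k\|\qquad(k\geq1).
\]
The resulting space $Z=Y\oplus P$ is isomorphic to $Y$, because $Y$ contains a complemented copy of $\ell_2$.

Let $F_m$ be spanned by $\xi$ and the vectors $x_le_k$ with $k,l\leq m$. Let $S\colon F_m\to Y_\UU$ be an isometric embedding preserving the seminorms. If $(y^j)$ represents $S\xi$, then $\lim_\UU\|y^j\|=\lim_\UU q(y^j)=1$. By uniform convexity, there are $g_j\in G$ with $\lim_\UU\|y^j-g_j\xi\|=0$. After composing $S$ with the internal isometry $(g_j^{-1})$, we have $S\xi=\xi$.

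Since $S$ preserves both $\|y\|$ and $\|y_k\|$, it has the form $S(xe_k)=(S_kx)e_k$ for $k\leq m$ and $x\in\Span\{x_1,\ldots,x_m\}$. Evaluating $\|y_1-y_k\|$ at $xe_1+xe_k$ gives $S_k=S_1$. Evaluating $\|y_k\|$ at $\xi-x_ke_k$ gives $S_1x_k=x_k$. Hence $S$ is now the inclusion. By Lemma~\ref{lem:criterion}, applied to the subspaces $F_m\oplus P$, the space $Z$ is cofinally Fra\"iss\'e.

Finally, let $S\in\Iso(Y)$ preserve the seminorms. The same argument shows that $S$ acts diagonally by some $S_1\in\Iso(X)$, and that $S\xi\in\overline{G\xi}$. So $S_1$ is a pointwise limit of elements of $G$, and $S_1\in G$. Thus $(g,\sigma)\mapsto g\oplus\sigma\Id_P$ maps $G\times\{\pm1\}$ onto $\Iso(Z)$, and it is clearly an isomorphism of topological groups.
\end{proof}

\section{Spaces with an \texorpdfstring{$F_\sigma$}{F-sigma} isometry class}\label{sec:Fsigma}

This section contains the proof of Theorem~\ref{thm:Fsigma}. As in the treatment of isomorphism classes in \cite{CDDK2}, we begin with a category argument.

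\begin{lemma}\label{lem:baire}
Let $X$ be separable and infinite-dimensional, with an $F_\sigma$ isometry class in $\BB$. There are $z_1,\ldots,z_k\in X$ and $r>0$ such that every separable infinite-dimensional closed subspace $Y\subseteq X_\UU$ with $\max_i\dist(z_i,Y)<r$ is isometric to $X$.
\end{lemma}

\begin{proof}
For a sequence $x=(x_i)$ in a Banach space, put $\mu_x(a):=\|\sum_ia_ix_i\|$ for $a\in c_{00}$. The map $x\mapsto\mu_x$ from $X^\Nat$ to $\PP$ is continuous. The linearly independent sequences with dense span form a dense $G_\delta$ set $\Delta\subseteq X^\Nat$, which is mapped into the isometry class of $X$. By the Baire category theorem, this class contains a set $C$, closed in $\BB$, such that $\mu_x\in C$ for all $x\in\Delta\cap O$, where
\[
O=\{x\in X^\Nat:\|x_i-z_i\|<r\text{ for }i\leq k\}
\]
is a suitable basic open set.

Given $Y$, choose a linearly independent sequence $y$ with dense span in $Y$ and with $\|y_i-z_i\|<r$ for $i\leq k$. Then $\mu_y\in\BB$ is a limit of seminorms $\mu_x$ with $x\in O$, hence also with $x\in\Delta\cap O$. So $\mu_y\in C$.
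\end{proof}

\begin{definition}
A decomposition $X=A\oplus H$ of an infinite-dimensional space is \emph{cylindrical} if $A$ is finite-dimensional, $H$ is isometric to a Hilbert space, and $\|a+h\|$ depends only on $a$ and $\|h\|$ for $a\in A$ and $h\in H$.
\end{definition}

The next lemma is close in spirit to the theory of Hilbert components of Kalton and Wood \cite{KW}.

\begin{lemma}\label{lem:unique}
If $X=A\oplus H=A'\oplus H'$ are cylindrical decompositions, then so is $X=(A\cap A')\oplus(H+H')$. In particular, there is only one cylindrical decomposition for which $\dim A$ is minimal.
\end{lemma}

\begin{proof}
Let $W\subseteq X$ be a finite-dimensional subspace containing $A+A'$ and a nonzero vector of $H\cap H'$. Put $L:=H\cap W$ and $L':=H'\cap W$, so that $W=A\oplus L=A'\oplus L'$. Give $W$ an inner product invariant under the compact group $\Iso(W)$. The maps $\Id_A\oplus U$ with $U\in\Iso(L)$ are isometries of $W$. It follows that $A=L^\perp$, and that these maps form the group $O(L)$ of all orthogonal maps fixing $L^\perp$ pointwise. The same holds for $L'$.

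Fix a Euclidean unit vector $u\in L\cap L'$, and let $x$ be any Euclidean unit vector of $L+L'$. The orbit of $x$ under the closed group generated by $O(L)$ and $O(L')$ lies in $L+L'$. Pick $y$ in this orbit maximizing $\ip{y}{u}$. The orthogonal projections of $y$ onto $L$ and onto $L'$ are nonnegative multiples of $u$, since otherwise we could rotate one of them and increase $\ip{y}{u}$. Hence $y-\ip{y}{u}u$ is orthogonal to $L+L'$, and $y=u$.

The reflection along $x$ is thus conjugate in $\Iso(W)$ to the reflection along $u$. Such reflections generate $O(L+L')$, so $O(L+L')\subseteq\Iso(W)$. Since $(L+L')^\perp=A\cap A'$, the norm is Euclidean on $L+L'$, and $\|a+h\|$ depends only on $a$ and $\|h\|$ for $a\in A\cap A'$ and $h\in L+L'$. As $W$ can be taken arbitrarily large, the first assertion follows.

If $\dim A=\dim A'$ is minimal, then $A=A\cap A'=A'$. So $H$, $H'$ and $H+H'$ have the same codimension, and $H=H'$.
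\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fsigma}]
The isometry class of $\ell_2$ is closed, by the parallelogram law. For the converse we may work in $\BB$. Let $z_1,\ldots,z_k$ and $r$ be given by Lemma~\ref{lem:baire}.

\smallskip
\textbf{Step 1:} $X$ has a cylindrical decomposition.

We use the Dvoretzky--Milman theorem (see \cite{MS}): given $j$ and finitely many Lipschitz functions on $S_X$, there is a $j$-dimensional subspace $H_j$ with $d_{\BM}(H_j,\ell_2^j)<1/j$ on whose unit sphere each function oscillates by less than $1/j$. Put $A_0:=\Span\{z_1,\ldots,z_k\}$, and apply this to the functions $h\mapsto\|a+h\|$, where $a$ runs over a finite $1/j$-net of $jB_{A_0}$. Let $H_0$ be a separable infinite-dimensional closed subspace of the ultraproduct $(H_j)_\UU\subseteq X_\UU$.

Then $H_0$ is a Hilbert space, and $\|a+h\|$ depends only on $a$ and $\|h\|$ for $a\in A_0$ and $h\in H_0$. In particular, $h\in A_0\cap H_0$ implies $\|h+h\|=\|h-h\|$, so the sum $A_0+H_0$ is direct. It is isometric to $X$ by Lemma~\ref{lem:baire}.

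\smallskip
\textbf{Step 2:} $X$ is a Hilbert space.

Let $X=A\oplus H$ be the cylindrical decomposition with $\dim A$ minimal, and write $\|a+h\|=\Psi(a,\|h\|^2)$. Since $2\|h\|\leq\|a+h\|+\|a-h\|$, we have
\begin{equation}\label{eq:Psi}
\sqrt s\leq\Psi(a,s)\leq\sqrt s+\|a\|.
\end{equation}
Choose an injective operator $T\colon A\to H$ whose range is orthogonal to the $H$-components of $z_1,\ldots,z_k$, and put
\[
A':=\{a+Ta:a\in A\},\qquad H':=H\ominus T(A),\qquad Y:=A'\oplus H'.
\]
If $\|T\|$ is small enough, then $\dist(z_i,Y)<r$ for all $i$, so there is an isometry $J$ of $X$ onto $Y$. The decomposition $Y=A'\oplus H'$ is cylindrical and $\dim A'=\dim A$. By Lemma~\ref{lem:unique}, $J(A)=A'$ and $J(H)=H'$.

Write $Ja=ga+Tga$, where $g$ is an operator on $A$. That $J$ is isometric means that $\Psi(a,s)=\Psi(ga,s+\|Tga\|^2)$. Iterating, we get
\[
\Psi(a,s)=\Psi\Big(g^na,\ s+\sum_{j=1}^n\|Tg^ja\|^2\Big)\qquad(n\geq1).
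\]
By \eqref{eq:Psi}, the series $\sum_j\|Tg^ja\|^2$ converges. As $T$ is injective and $A$ is finite-dimensional, $g^na\to0$. Letting $n\to\infty$ and using \eqref{eq:Psi} again, we obtain
\[
\|a+h\|^2=\|h\|^2+\sum_{j\geq1}\|Tg^ja\|^2.
\]
The right-hand side is a quadratic form, so $X$ is a Hilbert space.
\end{proof}

\part{Examples coming from graphs}

For discrete structures, it is known that weak amalgamation can fail, and that it does not imply cofinal amalgamation; see \cite{PT,KKKP}. Questions 2 and 3 of \cite{CRD} ask whether these phenomena occur for Banach spaces. We show that both occur arbitrarily close to the Hilbert space.

\section{A family of renormings of \texorpdfstring{$\ell_2$}{l2}}

The main result of this part is the following.

\begin{theorem}\label{thm:examples}
For every $\lambda>1$ there are spaces $X_1$ and $X_2$, both $\lambda$-isomorphic to $\ell_2$, such that:
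\begin{enumerate}
\item $\cAge{X_1}$ does not have (GAP);
\item $X_2$ is guarded Fra\"iss\'e but not cofinally Fra\"iss\'e.
\end{enumerate}
\end{theorem}

This also bears on Question 4 of \cite{CRD}, which asks about the amalgamation properties of spaces with type and cotype arbitrarily close to $2$. Each such space is cofinally Fra\"iss\'e for a generic norm, by Theorem~\ref{thm:generic}, but the answer depends on the norm even for $\ell_2$.

By a \emph{weighted graph} we mean a set $V$ with a symmetric function $w\colon V^2\to\{0,1,2\}$ vanishing on the diagonal. Two vertices are \emph{neighbors} if their weight is nonzero, and we require each vertex to have at most three neighbors. An \emph{embedding} is an injection preserving $w$.

Let $V$ be a countably infinite weighted graph, and let $(u_v)$ be the unit vector basis of $\ell_2(V)$. The matrix $w$ has norm at most $6$. So the formulas
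\[
\ip{u_v}{u_v}=1,\qquad \ip{u_v}{u_{v'}}=w(v,v')/100\quad(v\neq v')
\]
define an equivalent inner product, whose norm we denote by $|\cdot|$. We may assume that $\lambda\leq1.001$. Let $X_V$ be $\ell_2(V)$ with the norm
\[
\|x\|:=\max\Big\{|x|,\ \lambda\sup_v|\ip{x}{u_v}|\Big\}.
\]
Its unit ball is the Euclidean ball with a small cap cut off around each $\pm u_v$, a device dual to the pimples of \cite{Bel}. Automorphisms of $V$ induce isometries of $X_V$.

Let $V^*:=V^\Nat/\UU$, which is again a weighted graph. Each $v\in V^*$ gives a vector $u_v\in(X_V)_\UU$. The formulas above remain valid in the ultrapower, with $v$ running over $V^*$, and the supremum is attained. We say that $x$ is \emph{close to} $v$ if $\lambda|\ip{x}{u_v}|>|x|$. For a finite-dimensional $F\subseteq(X_V)_\UU$, let $V(F)$ be the set of vertices to which some vector of $F$ is close. We record three observations.
\begin{enumerate}[label=(\alph*)]
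\item\label{it:far} If $|x|=1$ and $x$ is close to $v$, then $x$ is within Euclidean distance $1/20$ of $\pm u_v$. Since $|u_v\pm u_{v'}|\geq1.4$ for $v\neq v'$, Euclidean unit vectors close to different vertices are at distance more than $1$. In particular, $V(F)$ is finite.
\item\label{it:span} If $x\in\Span\{u_v:v\in W\}$ and $v'\notin W$, then $|\ip{x}{u_{v'}}|\leq|x|/10$, so $x$ is not close to $v'$.
\item\label{it:room} The vectors orthogonal to all $u_v$, $v\in V^*$, form an infinite-dimensional subspace $H_0$. Indeed, it contains every vector represented by normalized indicators of finite sets whose sizes tend to infinity.
\end{enumerate}

The next two lemmas translate between isometric embeddings and graph embeddings.

\begin{lemma}\label{lem:toGraph}
Let $W\subseteq V^*$ be finite and connected, with at least two elements. Let $F\subseteq(X_V)_\UU$ be a finite-dimensional subspace containing $u_v$ for all $v\in W$, and let $T\colon F\to(X_V)_\UU$ be isometric. Then $T$ preserves the inner product, and there are a sign $\sigma$ and an embedding $f\colon W\to V^*$ with $Tu_v=\sigma u_{f(v)}$ for all $v\in W$.
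\end{lemma}

\begin{proof}
The open set $O:=\{x\in F:\lambda\sup_v|\ip{x}{u_v}|<|x|\}$ contains $u_v+u_{v'}$ for distinct $v,v'\in W$. Let $x\in O$. If $Tx$ were close to a vertex $v$, then the norm would coincide with $\pm\lambda\ip{\cdot}{u_v}$ near $Tx$. So $|\cdot|$ would be linear on a neighborhood of $x$ in $F$, which is impossible as $\dim F\geq2$. Hence $|Tx|=\|Tx\|=\|x\|=|x|$ on $O$. Two quadratic forms agreeing on a nonempty open set are equal, so $T$ preserves the inner product.

For $v\in W$ we now have $|Tu_v|=1$ and $\|Tu_v\|=\lambda$. So $Tu_v=\sigma_vu_{f(v)}$ for some sign $\sigma_v$ and some vertex $f(v)$. Comparing inner products, we see that $f$ is an embedding and that neighbors have the same sign.
\end{proof}

\begin{lemma}\label{lem:fromGraph}
Let $F\subseteq(X_V)_\UU$ be finite-dimensional, let $W\supseteq V(F)$ be finite, and let $f\colon W\to V^*$ be an embedding. There is an isometric embedding $T\colon F\to(X_V)_\UU$ such that $|Tx|=|x|$ and $\ip{Tx}{u_{f(v)}}=\ip{x}{u_v}$ for all $x\in F$ and $v\in W$.
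\end{lemma}

\begin{proof}
Let $R$ be the orthogonal projection onto $\Span\{u_v:v\in W\}$, and define $f_*$ on this span by $f_*u_v=u_{f(v)}$. By \ref{it:room}, there is a Euclidean isometry $U\colon(\Id-R)F\to H_0$. The map $T:=f_*R+U(\Id-R)$ satisfies the two identities. A vector $x\in F$ is not close to any vertex outside $W$, and by \ref{it:span}, $Tx$ is not close to any vertex outside $f(W)$. So $\|Tx\|=\|x\|$.
\end{proof}

\section{The two examples}

The first example comes from a path in which no finite piece determines the next weight.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Let $V=\Int$, with consecutive integers as neighbors. Choose the weights $w(n,n+1)$ so that every finite word in $\{1,2\}$ occurs in their sequence, and put $X_1:=X_V$. Every finite disjoint union of finite weighted paths embeds into $V$, and each component of $V^*$ is a two-way infinite path.

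The plane $E:=\Span\{u_0,u_1\}$ is not Euclidean. Choose $\varepsilon\in(0,1/10)$ with $2\varepsilon<d_{\BM}(E,\ell_2^2)$, and suppose that $F\subseteq(X_1)_\UU$, $\phi$ and $\delta$ are as in the definition of (GAP). Then $\phi(E)$ is not Euclidean. So it contains a vector $x=\phi(y)$ with $|x|=1$ which is close to some vertex $c$. Note that $\|y\|<2$.

Let $B_n$ be the set of vertices at graph distance at most $n$ from $c$. Choose $n$ so that $B_n$ contains every vertex of $V(F)$ lying in the component of $c$. For $i=1,2$, let $W_i$ be the weighted graph $V(F)\cup B_{n+1}$, with the weights of the two outermost edges of $B_{n+1}$ changed to $i$. Choose an embedding $f_i\colon W_i\to V$. Let $T_i$ be given by Lemma~\ref{lem:fromGraph} for the restriction of $f_i$ to $V(F)\cup B_n$, and put
\[
G_i:=T_i(F)+\Span\{u_{f_i(v)}:v\in B_{n+1}\}.
\]
By (GAP), there are isometric embeddings $\iota_i\colon G_i\to(X_1)_\UU$ with $\|\iota_1T_1x-\iota_2T_2x\|<2\varepsilon$.

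By Lemma~\ref{lem:toGraph}, $\iota_i$ preserves the inner product and $\iota_iu_{f_i(v)}=\pm u_{h_i(v)}$, where $h_i$ embeds $B_{n+1}$, with the weights of $W_i$, into $V^*$. The Euclidean unit vector $\iota_iT_ix$ is close to $h_i(c)$, so $h_1(c)=h_2(c)$ by \ref{it:far}. Both $h_1$ and $h_2$ map $B_{n+1}$ onto the ball of radius $n+1$ around this vertex. The outermost edges of that ball thus have weight $1$ and also weight $2$, a contradiction.
\end{proof}

The second example comes from a comb. At the end of a finite piece of a comb, a tooth cannot be told apart from the spine.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Let $V=\Int\times\{0,1\}$, with edges of weight $1$ joining $(n,0)$ to $(n+1,0)$ and to $(n,1)$. Put $X_2:=X_V$, $W_m:=\{-m,\ldots,m\}\times\{0,1\}$ and $F_m:=\Span\{u_v:v\in W_m\}$.

The vertices $(n,0)$ with $|n|\leq m+1$ have three neighbors in $W_{m+2}$, so an embedding $W_{m+2}\to V$ sends them into $\Int\times\{0\}$. It therefore agrees on $W_m$ with an automorphism of $V$. An embedding $W_{m+2}\to V^*$ is represented by a sequence of embeddings into $V$. So by Lemma~\ref{lem:toGraph}, every isometric embedding $F_{m+2}\to(X_2)_\UU$ agrees on $F_m$ with an internal isometry. By Lemma~\ref{lem:criterion}, $X_2$ is guarded Fra\"iss\'e. The argument also shows that each $g\in\Iso(X_2)$ preserves the inner product and sends each $u_v$ to some $\pm u_{v'}$, where $v'$ has the same degree as $v$.

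Suppose now that $X_2$ is cofinally Fra\"iss\'e. Then there are $\delta>0$ and a finite-dimensional $F\subseteq X_2$, containing a vector close to $(0,0)$, such that $\Iso(X_2)$ acts $\frac12$-transitively on $\Emb_\delta(F,X_2)$. The set $V(F)$ is a nonempty finite subset of $V$. Let $n$ be the largest first coordinate of its elements. We define a vertex $v\in V(F)$ and an embedding $f\colon V(F)\to V$ as follows.
\begin{itemize}
\item If $(n,1)\in V(F)$, let $v:=(n,1)$. Let $f$ send $v$ to $(n+1,0)$ and fix the other vertices.
\item Otherwise, let $v:=(n,0)$. Let $f$ be the restriction to $V(F)$ of the transposition of $(n,0)$ and $(n-1,1)$.
\end{itemize}
In both cases, $v$ and $f(v)$ have different degrees in $V$.

Let $T$ be given by Lemma~\ref{lem:fromGraph}, and let $(T_j)$ induce it. For $\UU$-most $j$ we have $T_j\in\Emb_\delta(F,X_2)$, so there is $g_j\in\Iso(X_2)$ with $\|T_j-g_j|_F\|<\frac12$. Let $g$ be the internal isometry induced by $(g_j)$, and pick $x\in F$ close to $v$ with $|x|=1$. Then $Tx$ is close to $f(v)$, while $gx$ is close to a vertex of the same degree as $v$. By \ref{it:far},
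\[
1<|Tx-gx|\leq\|Tx-gx\|\leq\lambda/2,
\]
a contradiction.
\end{proof}

\section{Open questions}

The spaces obtained in Theorems~\ref{thm:generic} and~\ref{thm:groups} have nonzero finite-dimensional subspaces invariant under all isometries. So none of them is almost transitive, that is, has a dense orbit on its unit sphere. With the conjecture of \cite{FLMT} in mind, the following seems to be the natural next step.

\begin{question}
Which Banach spaces are isomorphic to an almost transitive guarded Fra\"iss\'e space?
\end{question}

The examples of Theorem~\ref{thm:examples} make use of the abundance of Euclidean isometries, and we do not know whether they have analogues in every isomorphism class.

\begin{question}
Does every separable infinite-dimensional space of finite cotype have an equivalent norm whose closed age fails (GAP)?
\end{question}

\end{document}
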